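# On the Length of Linear Decision Lists and the Size of Linear Decision Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear decision list computes a Boolean function by testing linear inequalities in a fixed order and returning the label of the first one that holds. A linear decision tree may branch on both answers. A basic question about either model is how many inequalities are needed for the hardest function of $n$ variables, and for a typical one.

Counting threshold functions gives a lower bound of order $2^n/n^2$, and covering codes give an upper bound of order $2^n/n$. To our knowledge, the correct order of magnitude has remained open.

We prove that the answer is $(1+o(1))\,2^n/(n\log_2 n)$, for both models and for both hardest and typical functions. The lower bound counts each query conditionally on the inputs that reach it. For the upper bound, we cut the cube into pieces on which one small halfspace carries almost $n\log_2 n$ bits. We then cover these pieces almost without waste, using a second moment method.

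## 1. Introduction

We study the representation of functions $f:\{0,1\}^n\to\{0,1\}$ by linear inequalities. A *linear decision list* repeatedly cuts off, with a hyperplane, a set of remaining vertices of the cube on which $f$ is constant. A *linear decision tree* splits the cube recursively by hyperplanes until $f$ is constant on each part. We write $L(f)$ and $S(f)$ for the least number of hyperplanes in a list and in a tree, respectively. Clearly $S(f)\le L(f)$.

Decision lists were introduced by Rivest [Riv87]. Their linear version describes algorithms that build a neural network one unit at a time [MGR90], and it has been studied in learning theory under the name of threshold decision lists [Ant04, Ant10]. Lower bounds for explicit functions appear in [GT91, TV97, CMMS20]. Lists in which all cuts have the same label lead to the older *threshold number* [Jer75, HIP81, ZL88].

Since the work of Shannon [Sha49], a standard problem for any model of computation has been to find the complexity of its hardest function. Lupanov determined the asymptotics for Boolean circuits [Lup58] and for threshold circuits [Lup73]. In both cases a direct count of circuits gives the right answer.

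For linear decision lists and trees, the direct count gives $\Omega(2^n/n^2)$, since there are $2^{(1+o(1))n^2}$ threshold functions [Zue89]. The best general upper bound we know of is $O(2^n/n)$. To obtain it, remove the words of a radius-one covering code one at a time. Then use one cut per codeword to remove its neighbours in $f^{-1}(1)$.

### 1.1. Contributions

We show that neither bound has the right order, and we identify the leading constant.

**Theorem 1.1** (Informal theorem, see Corollary 3.3). *The maxima of $L(f)$ and $S(f)$ over all Boolean functions of $n$ variables are both*
$$(1+o(1))\frac{2^n}{n\log_2 n}.$$
*Almost every Boolean function attains this value in both models.*

Two remarks are in order.

(a) Branching on both answers gives no first-order saving over lists, either for hardest or for typical functions.

(b) Halfspaces shatter at most $n+1$ points, so one query cannot fit arbitrary labels on $n\log_2 n$ prescribed points. The construction has to choose the points of each query as a function of $f$.

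The main contribution is the upper bound. The lower bound is a short consequence of Chow's theorem [Cho61]. It is in the spirit of counting arguments for the threshold number [ZL88], and it may have been noticed before.

The upper bound draws on several known ideas:

- Grouping short strips of the truth table by their pattern goes back to Lupanov [Lup58].
- Comparing a random instance with a planted one is standard for random constraint satisfaction [AC08].
- Locating a vector by comparisons with random thresholds is the dithering of one-bit compressed sensing [DM21].
- Subsets of the cube with superexponentially many faces were found by Bárány and Pór [BP01]. We also recall binary coordinates being used as an integer height in recent work of Castillo and Ferroni on such polytopes.

We use no results from these works.

### 1.2. Notation

Logarithms have base $2$, and $[m]=\{0,\dots,m-1\}$. We assume throughout that $n$ is sufficiently large. Implied constants are absolute. An event holds asymptotically almost surely (a.a.s.) if its probability tends to one as $n\to\infty$.

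We use the Efron–Stein inequality [ES81] in the following form. If a function of $m$ independent random variables changes by at most $1$ when one variable is changed, then its variance is at most $m/2$.

## 2. Getting Started

### 2.1. Set-up

A *query* is an inequality $g(x)\ge0$, where $g:\mathbb R^n\to\mathbb R$ is affine with arbitrary real coefficients.

**Definition 2.1.** A linear decision list of length $m$ is a sequence of $m$ queries, each with a label in $\{0,1\}$, together with a default label. Its output is the label of the first satisfied query, or the default if there is none.

A linear decision tree is a binary tree with a query at each internal node and a label at each leaf. Its size is its number of internal nodes.

For $U\subseteq\{0,1\}^n$, let $L(f;U)$ be the least length of a list that agrees with $f$ on $U$. A function is *affine on $U$* if it is the restriction to $U$ of an affine function.

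### 2.2. Splitting the domain

**Lemma 2.2.** *Let $U\subseteq\{0,1\}^n$.*

*(a) If $V\subseteq U$, then $L(f;U)\le |V|+L(f;U\setminus V)$. In particular $L(f;U)\le|U|$.*

*(b) If $U_1,\dots,U_m$ are the level sets of a vector-valued map that is affine on $U$, then $L(f;U)\le\sum_i\big(L(f;U_i)+1\big)$.*

*Proof.* The Hamming distance to a fixed vertex is affine on the cube. Hence any single vertex can be cut off by one query, which gives (a).

For (b), compose the map with a generic linear functional. After reordering, we get an affine function $\phi$ with values $\phi_1>\dots>\phi_m$ on $U_1,\dots,U_m$. Take an optimal list for $U_i$ and replace each query $g\ge0$ by $g+M(\phi-\phi_i)\ge0$. For large $M$, the new query is unchanged on $U_i$ and false on all later sets. Append the query $\phi\ge\phi_i$, labelled by the default of this list. Concatenating these lists for $i=1,\dots,m$ proves (b). ∎

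## 3. Main Results

### 3.1. The conditional first moment bound

The direct count allows each query about $n^2$ bits. However, in a tree with $2^n/\mathrm{poly}(n)$ nodes, most queries separate only a few points from the others that reach them. Given the set of points that reach such a query, it has far fewer possible effects. This yields the following bound.

**Theorem 3.1.** *For a uniformly random $f:\{0,1\}^n\to\{0,1\}$, a.a.s.*
$$S(f)\ge\frac{2^n}{n(\log n+2\log\log n)}.$$

The proof is given in Section 4.

### 3.2. The matching upper bound

**Theorem 3.2.** *For all sufficiently large $n$ and every $f:\{0,1\}^n\to\{0,1\}$,*
$$L(f)\le\frac{2^n}{n(\log n-19\log\log n)}.$$

The proof is given in Section 6. It rests on a random covering problem, which we solve in Section 5. Since $S(f)\le L(f)$, the two theorems give our main conclusion.

**Corollary 3.3.** *Both $\max_fL(f)$ and $\max_fS(f)$ equal*
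$$\left(1+O\Big(\frac{\log\log n}{\log n}\Big)\right)\frac{2^n}{n\log n}.$$
*The same estimate holds a.a.s. for $L(f)$ and $S(f)$ when $f$ is uniformly random.*

## 4. The Proof Of Theorem 3.1

We begin with Chow's theorem, whose proof applies to any finite domain.

**Lemma 4.1** ([Cho61]). *Let $A$ be the intersection of $U\subseteq\{0,1\}^n$ with an open or closed halfspace. Then $A$ is determined by $U$, $|A|$ and $\sum_{x\in A}x$.*

*Proof.* Choose an affine $g$ that is positive on $A$ and negative on $U\setminus A$. Then $A$ is the unique subset of $U$ that maximizes the sum of $g$. Any subset with the same cardinality and vector sum has the same sum of $g$, so it equals $A$. ∎

*Proof of Theorem 3.1.* Let $m=\lfloor 2^n/(n(\log n+2\log\log n))\rfloor$. Consider a smallest tree for some function, and suppose it has $h\le m$ internal nodes. By minimality, every node is reached by some input.

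Order the children of each internal node $v$ so that the first receives no more inputs than the second. Let $k_v\ge1$ be the number of inputs that reach the first child, and let $\Sigma_v\in\{0,\dots,k_v\}^n$ be their sum. Applying Lemma 4.1 from the root downwards, the function is determined by the shape of the tree, the leaf labels and the pairs $(k_v,\Sigma_v)$.

By induction, a subtree reached by $M\ge k$ inputs contains at most $M/k-1$ nodes with $k_v\ge k$. Hence the $j$-th largest $k_v$ is at most $2^n/j$, and
$$\prod_v(k_v+1)\le\frac{2^{(n+1)h}}{h!}\le\frac{2^{(n+1)m}}{m!}\le\Big(\frac{e2^{n+1}}m\Big)^m=:P. \tag{4.1}$$

Give the pair $(k,\Sigma)$ weight $(k+1)^{-(n+2)}$. The total weight of all pairs is at most $\sum_{k\ge1}(k+1)^{-2}<1$. A sequence of $h$ pairs that satisfies (4.1) has product weight at least $P^{-(n+2)}$. So there are at most $P^{n+2}$ such sequences.

There are at most $4^h$ shapes and $2^{h+1}$ labellings. The number of functions with $S(f)\le m$ is therefore at most $8^{m+1}P^{n+2}$. The logarithm of this number is
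$$mn\big(\log n+\log\log n+O(1)\big)\le 2^n\Big(1-\frac{\log\log n}{2\log n}\Big).$$
Since there are $2^{2^n}$ functions, the theorem follows. ∎

## 5. A Random Covering Problem

### 5.1. Sites and transversals

For the rest of the paper, let $\lambda=\lceil\log n\rceil$ and let $T$ be the largest power of two not exceeding $n/\lambda^3$. Put
$$b=\lambda^3,\qquad s=\Big\lfloor\frac{n(\log n-18\log\lambda)}T\Big\rfloor. \tag{5.1}$$
Then $\lambda^4/2\le s\le2\lambda^4$. Let $r$ be an integer, fixed in Section 6.2, such that
$$n-O(n/\lambda)\le br\le n. \tag{5.2}$$
Write $\Omega=\{0,1\}^r$ and $N=2^r$. The elements of $[T]\times\Omega$ are called *sites*.

The carry into position $i$ in the binary addition $v+\Delta$ is
$$\kappa_i(v,\Delta)=\mathbf 1\{(v\bmod 2^i)+(\Delta\bmod2^i)\ge2^i\}.$$
Let $\Delta_*$ be the sum of $2^i$ over the odd $i$ with $1\le i\le b+1$.

**Definition 5.1.** A *random test* is a pair $(u,\theta)$ given by
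$$u=\big(\kappa_2(v,\Delta_*),\dots,\kappa_{b+1}(v,\Delta_*)\big)\in\{0,1\}^b,\qquad \theta=\frac{(2X+1)b}{2^\lambda},$$
where $v\in[2^{b+2}]$ and $X\in[2^\lambda]$ are independent and uniform. An *environment* is an array $(u_{t,j},\theta_{t,j})_{t\in[T],\,j\in[r]}$ of independent random tests.

Fix an environment. For $w=(w_j)\in([0,1]^b)^r$ and $\omega\in\{\pm1\}^r$, set
$$\delta_{t,j}=\omega_j\big(\langle w_j,u_{t,j}\rangle-\theta_{t,j}\big),\qquad \sigma^t=\big(\mathbf 1\{\delta_{t,j}>0\}\big)_{j\in[r]}\in\Omega. \tag{5.3}$$
For almost every $w$, no $\delta_{t,j}$ vanishes. In that case we call $\{(t,\sigma^t):t\in[T]\}$ a *transversal*. A *random transversal* is obtained from independent uniform $w$ and $\omega$.

For each such $w$, the $N$ choices of $\omega$ give transversals that partition the sites. In particular, given the environment, each $\sigma^t$ of a random transversal is uniform on $\Omega$.

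Let $\operatorname{cov}(E)$ be the least number of transversals whose union contains a set $E$ of sites. This quantity is monotone in $E$, and it increases by at most one when a site is added.

**Proposition 5.2.** *Let $2^{-s}/n\le p\le2^{1-s}/n$. Let $E$ contain each site with probability $p$, independently of the other sites and of the environment. Then, averaging over both $E$ and the environment,*
$$\mathbb E\operatorname{cov}(E)\le(1+3/T)\,pN.$$

Thus a very sparse random set can be covered by transversals that lie almost entirely inside it.

The proof needs one overlap estimate. Let $Y$ be the size of the intersection of two random transversals that are independent given the environment.

**Lemma 5.3.** *For $0\le\gamma\le n^32^s$,*
$$\sum_{i=2}^T\gamma^i\,\mathbb E\binom Yi\le\frac1N\exp\Big(-\frac n{200\lambda^6}\Big).$$

The proof of this lemma is deferred to Appendix A.

### 5.2. The Proof Of Proposition 5.2

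Let $Z$ be a $T\times k$ array of independent uniform elements of $\Omega$. Write $\operatorname{cov}(Z)$ for the covering number of the set of sites $(t,Z_{t,i})$. Condition on the environment and put $c(k)=\mathbb E\operatorname{cov}(Z)$. Set
$$k_0=\lceil pN/T^2\rceil,\qquad k_1=\lceil pN\rceil,$$
and consider $k_0<k\le k_1$.

**Planting one transversal.** Draw a random transversal. In each row $t$, put $\sigma^t$ in an independent uniform position, and fill the other positions independently and uniformly. Deleting the planted entries leaves a uniform $T\times(k-1)$ array. So the planted array has expected covering number at most $c(k-1)+1$.

The density of the planted array with respect to the uniform one is
$$\Lambda(Z)=\mathbb E_{w,\omega}\prod_{t\in[T]}\frac{N\,m_t(\sigma^t)}k,$$
where $m_t(\sigma)$ is the multiplicity of $\sigma$ in row $t$. Put $\chi_k=\mathbb E\Lambda^2-1$. Changing one entry changes $\operatorname{cov}(Z)$ by at most one. The Cauchy–Schwarz and Efron–Stein inequalities therefore give
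$$c(k)\le \mathbb E[\Lambda\operatorname{cov}(Z)]+\sqrt{\chi_k\operatorname{Var}(\operatorname{cov}(Z))}\le c(k-1)+1+\sqrt{Tk\chi_k}. \tag{5.4}$$

**The second moment.** For $\sigma,\sigma'\in\Omega$,
$$\frac{N^2}{k^2}\,\mathbb E[m_t(\sigma)m_t(\sigma')]=1-\frac1k+\frac Nk\mathbf 1\{\sigma=\sigma'\}.$$
Let $\gamma=N/(k-1)$, so that $\gamma\le T^2/p\le n^32^s$. The rows are independent, and hence, still conditionally on the environment,
$$1+\chi_k=(1-1/k)^T\,\mathbb E(1+\gamma)^Y .$$

Expand $(1+\gamma)^Y=\sum_i\binom Yi\gamma^i$. Since $\mathbb EY=T/N$, the terms $i=0,1$ contribute
$$\Big(1-\frac1k\Big)^T\Big(1+\frac T{k-1}\Big)\le1,$$
by Bernoulli's inequality. So the average of $\chi_k$ over the environment is at most the bound in Lemma 5.3.

By Jensen's inequality and $k\le N$, the last term of (5.4) has average at most $1/T$. Summing (5.4) over $k$ and using $c(k_0)\le Tk_0$, we get
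$$\mathbb E\,c(k_1)\le Tk_0+(1+1/T)k_1. \tag{5.5}$$

**From arrays to subsets.** Let $E_t=\{\sigma:(t,\sigma)\in E\}$. Let $D_t$ be the set of distinct entries in row $t$ of a uniform $T\times k_1$ array. Each of these sets is uniform given its size. We can therefore couple them, independently over $t$, so that the smaller is contained in the larger. Then
$$\mathbb E|E_t\setminus D_t|\le\mathbb E(|E_t|-k_1)_++\mathbb E(k_1-|D_t|)\le\sqrt{k_1}+k_1^2/N.$$
It follows that
$$\mathbb E\operatorname{cov}(E)\le\mathbb E\,c(k_1)+T\big(\sqrt{k_1}+k_1^2/N\big).$$
Both $pN$ and $1/p$ grow faster than any power of $n$. Together with (5.5), this gives $\mathbb E\operatorname{cov}(E)\le(1+(2+o(1))/T)\,pN$. ∎

## 6. The Proof Of Theorem 3.2

### 6.1. Structure of the proof

Fix any $f$. We construct a random list that always computes $f$, and we bound its expected length. There are three steps.

In Sections 6.2 and 6.3, we cut the cube into pieces on which every transversal can be selected by an affine function.

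In Section 6.4, we arrange the points above each site into a long sequence of rows. The sites start at independent random positions in their sequences. This supplies the independence that $f$ itself may lack.

In Section 6.5, we give each strip of $s$ points a type, with a distribution that is almost uniform whatever $f$ is. Strips of the same type along a transversal are handled by one query, and Proposition 5.2 counts these queries.

### 6.2. Cutting the cube into pieces

A *register* is a set of variables read as a nonnegative binary integer. If $v$ is a register, then both $v$ and $v\bmod2^i$ are linear functions of the input.

Put $B=4s^2\lambda^4$ and divide the $n$ variables as follows.

1. There are two *index gadgets*. Each has an index of $\log T$ bits and $4\lambda T$ further registers of $5\lambda$ bits. The two indices are denoted by $t,q\in[T]$.
2. There are $sB$ *mask registers* $v_{a,i}$, for $a\in[s]$ and $i\in[B]$, and one *depth register* $z$. Each has $5\lambda$ bits.
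3. There are $r$ *blocks*. Block $j$ has a bit $\sigma_j$, one long register and $\lambda$ short registers. The long register has parameters $(\ell,\Delta)=(b+2,\Delta_*)$, and the short ones have $(\ell,\Delta)=(1,1)$. A register with parameter $\ell$ has $\ell+5\lambda$ bits.

Take $r$ as large as possible, and call the remaining variables *spare*. The first two items use $O(n/\lambda)$ variables and each block uses $b+O(\lambda^2)$. Hence (5.2) holds.

**The first level map.** This affine map records the spare variables. For each of the further registers $y$ of an index gadget, it also records $c=y-t$ or $c=y-q$, according to the gadget.

Call a value of the map *good* if both of the following hold:

- every such $c$ lies in $[0,2^{5\lambda}-T]$;
- within each gadget, the numbers $c$ take all residues modulo $T$.

For a uniform input, the first condition fails with probability at most $2nT2^{-5\lambda}$. The residues are independent and uniform, so the second fails with probability at most $2Te^{-4\lambda}$. Thus only an $O(n^{-3})$ fraction of inputs have a value that is not good.

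On a good level set, both indices range freely over $[T]$. If $y=c+t$ and $\rho=c\bmod T$, then
$$y\bmod T=\rho+t-T\cdot\mathbf 1\{t\ge T-\rho\}.$$
All residues $\rho$ occur, and these indicators together with the constants span all functions of $t$. The same applies to $q$. Therefore
$$\text{every function of $t$, and every function of $q$, is affine on a good level set.} \tag{6.1}$$

**The second level map.** For each register $v$ of each block $j$, draw shifts $(\xi_t)_{t\in[T]}$ uniformly from $[2^\ell]$. All shifts are independent. The second map records, for every such register,
$$c=v-\sigma_j\Delta-\xi_t.$$
By (6.1), this map is affine on each good level set of the first.

Call a value of the second map *good* if every coordinate satisfies $0\le c\le2^{\ell+5\lambda}-2^{\ell+1}$. Whatever the shifts are, this fails for at most a $4n2^{-5\lambda}$ fraction of inputs.

A *piece* $Q$ is a joint level set of the two maps at good values. On a piece, the quantities $t,q,\sigma,(v_{a,i}),z$ range freely and determine the point. We say that the point lies *above* the site $(t,\sigma)$. The set of good values, and the size of each piece, do not depend on the shifts.

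Apply Lemma 2.2(b) twice, and use part (a) on the level sets that are not good. Every piece has at least $N$ points, so we obtain
$$L(f)\le\sum_QL(f;Q)+O(2^n/n^3). \tag{6.2}$$

### 6.3. Transversals are faces of a piece

Fix a pair of good values, and let $Q$ be its piece. On $Q$, each block register equals $c+\xi_t+\sigma_j\Delta$.

Define $u_{t,j}$ as in Definition 5.1, using the number $c+\xi_t$ of the long register of block $j$. Define $\theta_{t,j}$ by taking the binary digits of $X$ to be the parities of $c+\xi_t$ in the short registers. The residues $(c+\xi_t)\bmod2^\ell$ are independent and uniform. So this array has exactly the law of an environment.

**Lemma 6.1.** *Let $A$ be a subset of a transversal. There is a function $\Psi_A$, affine on $Q$, that is zero above the sites of $A$ and negative elsewhere.*

*Proof.* For a register $v$ of block $j$ and $i\le\ell$, we have on $Q$
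$$2^i\sigma_j\,\kappa_i(c+\xi_t,\Delta)=\sigma_j(\Delta\bmod2^i)+\big((c+\xi_t)\bmod2^i\big)-(v\bmod2^i).$$
The right-hand side is affine on $Q$ by (6.1). For a short register, $\kappa_1(c+\xi_t,1)$ is the parity of $c+\xi_t$. Hence $\sigma_ju_{t,j}$ and $\sigma_j\theta_{t,j}$ are affine on $Q$. So is $\sigma_j\delta_{t,j}$, for the parameters $(w,\omega)$ of the given transversal.

Write $A=\{(t,\sigma^t):t\in J\}$ and take
$$\Psi_A=\sum_j\big(\sigma_j\delta_{t,j}-\max(\delta_{t,j},0)\big)-\mathbf 1\{t\notin J\}.$$
This is affine by (6.1). Each term is nonpositive, and all vanish exactly when $t\in J$ and $\sigma=\sigma^t$. ∎

### 6.4. Rows and stages

For each mask register, define
$$c_{a,i}=v_{a,i}-\mathbf 1\{q\equiv a\ (\mathrm{mod}\ s)\}.$$
These functions are affine on $Q$. From now on, $c$ denotes the vector $(c_{a,i})$. Put
$$\mathcal C=[2^{5\lambda}-2]^{sB},\qquad W=|\mathcal C|,\qquad H=2^{5\lambda}W.$$

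A *row* consists of the points above one site with given values of $z$ and $c\in\mathcal C$. It has exactly $T$ points, one for each $q$.

Read $c$ as an integer in base $2^{5\lambda}-2$ and add $zW$. This gives a function $\phi$, affine on $Q$, that numbers the rows above each site from $0$ to $H-1$.

Give each site $\zeta$ an independent uniform offset $o(\zeta)\in[W]$. The list for $Q$ runs through stages $\tau=0,\dots,H-W$. At stage $\tau$, the *current row* of $\zeta$ is the row with $\phi=\tau+o(\zeta)$.

Before stage $0$, we remove one at a time all points that will never lie in a current row. These form at most a $(3sB+1)2^{-5\lambda}=O(n^{-3})$ fraction of $Q$. Each stage then removes all the current rows.

**Lemma 6.2.** *Let $A$ be a subset of a transversal, and let $h$ be affine on $Q$. During any stage, there is a query that accepts a remaining point if and only if that point lies in a current row above $A$ and satisfies $h\ge0$.*

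*Proof.* The function $\psi=\phi-\tau-o(t,\sigma^t)$ is affine on $Q$, since its last term depends only on $t$. On the remaining points above $A$, it is nonnegative and vanishes exactly on the current rows. Use the query
$$h-M\psi+M'\Psi_A\ge0,$$
with first $M$ and then $M'$ sufficiently large. ∎

Within a stage, we first remove the points of the current rows on which $f=1$, as described next. We then remove the rest of these rows with $N$ queries labelled $0$. For this, partition the sites into $N$ transversals and apply Lemma 6.2 with $h=0$.

### 6.5. Removing the ones

Split the range $[T]$ of $q$ into $\lceil T/s\rceil$ consecutive *strips* of length at most $s$. Fix the shifts, a stage and a strip $K$.

For a site $\zeta$, the vector $c$ of its current row is uniform on $\mathcal C$ and determines that row. Define $F_a(c)=1$ if the row has a point with $q\in K$, $q\equiv a\pmod s$ and $f=1$. Otherwise put $F_a(c)=-1$. The functions $F_a$ depend on $\zeta$, but not on the offsets.

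For $\iota\in[B]^s$, define the *masked pattern*
$$P_\iota(c)=\big(F_a(c)(-1)^{c_{a,\iota_a}}\big)_{a\in[s]}\in\{\pm1\}^s.$$
Say that $\zeta$ *accepts* $\iota$ if
$$\mathbb P_c(P_\iota(c)=\varepsilon)\le(1+1/\lambda)2^{-s}\qquad\text{for every }\varepsilon\in\{\pm1\}^s.$$

**Lemma 6.3.** *Every site accepts at least a $1-1/\lambda$ fraction of all $\iota\in[B]^s$.*

*Proof.* By Fourier inversion, $\mathbb P_c(P_\iota(c)=\varepsilon)\le2^{-s}(1+D(\iota))$, where
$$D(\iota)=\sum_{\varnothing\ne I\subseteq[s]}\Big|\mathbb E_c\prod_{a\in I}F_a(c)(-1)^{c_{a,\iota_a}}\Big|.$$
The parities of the $c_{a,i}$ are independent and uniform. So, for fixed $I$, the $B^{|I|}$ functions $\prod_{a\in I}(-1)^{c_{a,\iota_a}}$ are orthonormal. By Bessel's inequality and Cauchy–Schwarz, the term indexed by $I$ has average at most $B^{-|I|/2}$ over $\iota$. Hence
$$\mathbb E_\iota D(\iota)\le(1+B^{-1/2})^s-1\le2s/\sqrt B=\lambda^{-2}.$$
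Markov's inequality completes the proof. ∎

Draw $\iota^1,\dots,\iota^n$ independently and uniformly from $[B]^s$. Call a site *exceptional* if it accepts $\iota^m$ for fewer than $(1-2/\lambda)n$ indices $m$. By Lemma 6.3 and Hoeffding's inequality, this has probability at most $e^{-2n/\lambda^2}$. At an exceptional site, we remove the ones of the strip individually.

Every other site independently chooses a uniform index $m$ among those it accepts. Its *type* is the pair $(m,P_{\iota^m}(c))$, and there are $n2^s$ possible types.

Given the shifts and $\iota^1,\dots,\iota^n$, the types of different sites are independent. A site has any given type with probability at most
$$p=\frac{1+1/\lambda}{1-2/\lambda}\cdot\frac{2^{-s}}n. \tag{6.3}$$

**Lemma 6.4.** *Let $A$ be a subset of a transversal whose sites all have the same type. Then one query removes all the remaining ones in strip $K$ of their current rows, and removes nothing else.*

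*Proof.* Let the type be $(m,\varepsilon)$ and put $\iota=\iota^m$. Let $c(t)$ be the vector of the current row of $(t,\sigma^t)$. By (6.1), the function
$$h=\sum_{a\in[s]}\varepsilon_a\Big((v_{a,\iota_a}\bmod2)-(c_{a,\iota_a}(t)\bmod2)\Big)-2\cdot\mathbf 1\{q\notin K\}$$
is affine on $Q$.

Consider a point in a current row above $A$. Only the term $a\equiv q\pmod s$ of the sum is nonzero. It equals $\varepsilon_a(-1)^{c_{a,\iota_a}}$, which is $F_a(c)$ by the definition of the type. So $h\ge0$ exactly when $q\in K$ and $f=1$. Now apply Lemma 6.2. ∎

Let $E$ be the set of sites of one type. Cover it by $\operatorname{cov}(E)$ transversals, and apply Lemma 6.4 to the intersection of each with $E$.

Conditionally on the shifts, (6.3) shows that $E$ is stochastically dominated by a set containing each site independently with probability $p$. Since $\operatorname{cov}$ is monotone, Proposition 5.2 applies after averaging over the shifts. The expected number of queries for the strip is therefore at most
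$$n2^s(1+3/T)pN+TNs\,e^{-2n/\lambda^2}=(1+O(1/\lambda))N. \tag{6.4}$$

### 6.6. Putting it all together

By (6.4), the expected number of queries in a stage is at most
$$\lceil T/s\rceil(1+O(1/\lambda))N+N=(1+O(1/\lambda))\,TN/s.$$
Each stage removes exactly $T^2N$ points. Linearity of expectation, which needs no independence between stages, gives
$$\mathbb EL(f;Q)\le(1+O(1/\lambda))\frac{|Q|}{Ts}+O(|Q|/n^3).$$

Now take expectations in (6.2). By (5.1), $Ts\ge n(\log n-18\log\lambda)-T$. Hence, for large $n$,
$$L(f)\le\frac{2^n}{n(\log n-18\log\lambda-O(1))}\le\frac{2^n}{n(\log n-19\log\log n)}.$$
None of the estimates depended on $f$. This proves Theorem 3.2. ∎

## Appendix A. Deferred Lemmas And Proofs

### A.1. Carries detect every direction

**Lemma A.1.** *For $u$ as in Definition 5.1 and every $a\in\mathbb R^b$, we have $\mathbb E|\langle a,u\rangle|\ge\|a\|_\infty/8$.*

*Proof.* Let $v_i$ and $\Delta_i$ be the binary digits of $v$ and $\Delta_*$. The carry $\kappa_{i+1}$ is the majority of $v_i,\Delta_i,\kappa_i$.

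Fix $1\le i\le b$. With probability $1/4$, we have $v_{i-1}=\Delta_{i-1}$ and $v_{i+1}=\Delta_{i+1}$. The digits of $\Delta_*$ alternate, so on this event
$$\kappa_i=\Delta_{i-1}\ne\Delta_i,\qquad\kappa_{i+1}=v_i,\qquad\kappa_{i+2}=\Delta_{i+1}.$$
Flipping $v_i$ then changes only the $i$-th coordinate of $u$. The two resulting values of $|\langle a,u\rangle|$ have average at least $|a_i|/2$. Taking $i$ with $|a_i|=\|a\|_\infty$ proves the lemma. ∎

### A.2. The Proof Of Lemma 5.3

**One block.** For $w,w'\in[0,1]^b$, let $d=d(w,w')$ be the probability, over a random test, that $\theta$ lies strictly between $\langle w,u\rangle$ and $\langle w',u\rangle$.

Both inner products lie in $[0,b]$. The threshold $\theta$ is uniform on the midpoints of $2^\lambda$ equal subintervals of $[0,2b]$. Lemma A.1 therefore gives
$$\frac{\|w-w'\|_\infty}{16b}-2^{-\lambda}\le d\le\frac12. \tag{A.1}$$

Given the parameters of the two transversals in this block, their bits at a given $t$ agree with probability $1-d$ if their signs are equal, and with probability $d$ otherwise. Tests are independent over $t$ and $j$. Hence
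$$\mathbb E\binom Yi=\binom Ti\,g(i)^r,\qquad g(i)=\tfrac12\,\mathbb E\big[(1-d)^i+d^i\big], \tag{A.2}$$
where $w,w'$ are independent and uniform in $[0,1]^b$. The function $g$ is nonincreasing.

By (A.1), $\mathbb Ed\ge1/(48b)-2^{-\lambda}\ge1/(50b)$. Since $d\le1/2$, this gives
$$g(2)=\tfrac12-\mathbb E[d(1-d)]\le\tfrac12\Big(1-\frac1{50b}\Big). \tag{A.3}$$
For $1\le i\le2^\lambda$, use $d\le1-d\le e^{-d}$ and $\|\cdot\|_\infty\ge\|\cdot\|_1/b$ to get
$$g(i)\le e\,\mathbb E\exp\Big(-\frac{i\|w-w'\|_1}{16b^2}\Big)\le e\Big(\frac{32b^2}i\Big)^b. \tag{A.4}$$

We split the sum in the lemma at $i_0=\lfloor n/\lambda^{11}\rfloor$.

**Case 1: $2\le i\le i_0$.** Since $s\le2\lambda^4$,
$$\sum_{i=2}^{i_0}\binom Ti\gamma^i\le i_0(n^42^s)^{i_0}=2^{O(n/\lambda^7)}.$$
By (A.3), $g(i)^r\le N^{-1}e^{-r/(50b)}$. By (5.2), $r/b=(1+o(1))n/\lambda^6$. These terms therefore contribute at most $N^{-1}\exp(-n/(100\lambda^6))$.

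**Case 2: $i>i_0$.** By (A.2), these terms contribute at most $(1+\gamma)^Tg(i_0)^r$. From (5.1),
$$\log\big((1+\gamma)^T\big)\le Ts+4T\log n\le n\log n-18n\log\lambda+O(n).$$
From (A.4) and (5.2),
$$\log\big(g(i_0)^r\big)\le O(r)-br\big(\log n-17\log\lambda-O(1)\big)\le-n\log n+17n\log\lambda+O(n).$$
The contribution is thus at most $2^{-n\log\lambda+O(n)}\le N^{-1}2^{-n}$.

Adding the two cases proves the lemma. ∎
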